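\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\thick}{thick}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\newcommand{\op}{\mathrm{op}}

\title{Finite representation type of modular skew group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act on a connected basic finite-dimensional algebra $\Lambda$ over an algebraically closed field of characteristic $p$. We determine when the skew group algebra $\Lambda G$ has finite representation type, for every $p$ and every action. For $p \neq 2$ the condition on the action can be read from the quiver and relations of $\Lambda$. For $p = 2$ it involves the fixed parts of the Auslander--Reiten quiver, which must be simply connected and have positive definite quadratic forms. We deduce a criterion for transporter categories in all characteristics.
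\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p \geqslant 0$, a connected basic finite-dimensional $k$-algebra $\Lambda$, and a finite group $G$ acting on $\Lambda$ by algebra automorphisms, not necessarily faithfully. Let $S$ be a Sylow $p$-subgroup of $G$, with $S = 1$ if $p = 0$. We ask when the skew group algebra $\Lambda G$ is of finite representation type. For $\Lambda = k$ this happens exactly when $S$ is cyclic, by Higman's theorem, so we assume $\Lambda \neq k$ throughout.

If $S = 1$, then $\Lambda G$ is of finite type exactly when $\Lambda$ is (\cite{RR}). Li \cite[Theorem 1.1(3)]{Li1} treated the modular case under three assumptions: $p \neq 2, 3$, the algebra $\Lambda$ is not local, and $S$ permutes a complete set of primitive orthogonal idempotents. He proved that $\Lambda G$ is then of finite type if and only if this permutation action is free and $\Lambda^S$ is of finite type. He could replace $\Lambda^S$ by $\Lambda$ when $\Lambda^S$ is a bimodule summand of $\Lambda$. This last assumption can also be removed by the covering theorems in \cite{Gabriel,MP}. The homological parts of Li's theorem were extended in \cite{Li2}.

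In characteristics 2 and 3 finite type does not force the action to be free. Here we know of earlier answers only for special families. Meltzer and Skowro\'nski \cite{MS} settled trivial actions. Geiss, Leclerc and Schr\"oer \cite{GLS} settled the algebras attached to symmetrizable Cartan matrices, some of which are Morita equivalent to modular skew group algebras of path algebras (\cite{CW}). We give an answer for all $\Lambda$, $G$ and $p$. Two definitions are needed.

The group $G$ permutes the simple $\Lambda$-modules, that is, the \textit{vertices} of the ordinary quiver. Call a vertex $i$ a \textit{tripod} if the following holds in $\Lambda$ or in $\Lambda^{\op}$: the vertex $i$ is a source with exactly three arrows $i \to j_1, j_2, j_3$; the $j_s$ are distinct and are permuted transitively by the stabilizer of $i$ in $S$; no other arrow ends at any $j_s$; and every path of length two starting at $i$ is zero.

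When $\Lambda$ is of finite type, regard its Auslander--Reiten quiver $\Gamma$ as a 2-dimensional cell complex, as in \cite{BG}. It has an edge for each arrow, an edge joining $\tau X$ to $X$ for each nonprojective $X$, and a triangle for each path $\tau X \to Y \to X$. For $H \leqslant G$, let $\Gamma^H$ be the subcomplex of cells all of whose vertices are fixed by $H$. Call a connected component $\Delta$ of $\Gamma^H$ \textit{Dynkin} if it is simply connected and the form
\begin{equation*}
q_{\Delta}(x) = \sum_{\text{vertices } X \text{ of } \Delta} x_X^2 + \sum_{\text{edges } X - Y \text{ of } \Delta} x_X x_Y
\end{equation*}
is positive definite. In that case $q_\Delta$ is equivalent to the Tits form of a Dynkin diagram, the \textit{type} of $\Delta$. We write $r(\Delta)$ for its number of positive roots.

\begin{theorem}\label{main}
The algebra $\Lambda G$ is of finite representation type if and only if $\Lambda$ is of finite representation type and the relevant condition below holds.
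\begin{enumerate}
\item For $p \neq 2, 3$: the group $S$ acts freely on the vertices of $\Lambda$.
\item For $p = 3$: all vertex stabilizers in $S$ have order at most $3$, and either $\Lambda \cong kA_2$ or every vertex with nontrivial stabilizer is a tripod.
\item For $p = 2$: all vertex stabilizers in $S$ have order at most $2$, and for every $H \leqslant S$ of order $2$ all components of $\Gamma^H$ are Dynkin.
\end{enumerate}
In case (3) the number of indecomposable $\Lambda S$-modules is $m + \sum_{\Delta} r(\Delta)$. Here $m$ is the number of $S$-orbits of indecomposable $\Lambda$-modules, and $\Delta$ runs over representatives of the $S$-orbits of the components in (3).
\end{theorem}

If $G$ acts on a finite poset $\mathcal{P}$, the category algebra of the \textit{transporter category} $G \propto \mathcal{P}$ is the skew group algebra of the incidence algebra $k\mathcal{P}$. The next result removes the restriction $p \neq 2, 3$ from \cite[Theorem 1.2]{Li1}.

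\begin{theorem}\label{transporter}
Let $\mathcal{P}$ be a connected finite poset with at least two elements. Then $G \propto \mathcal{P}$ is of finite representation type exactly in the following cases:
\begin{enumerate}
\item $S = 1$ and $\mathcal{P}$ is of finite type;
\item $|S| = 3$, and $\mathcal{P}$ is a chain of two elements, or consists of one element lying below (or above) three elements permuted transitively by $S$;
\item $|S| = 2$, $\mathcal{P}$ is of finite type, and all components of $\Gamma^S$ are Dynkin.
\end{enumerate}
In (3) the last condition is automatic if $S$ fixes exactly one element of $\mathcal{P}$.
\end{theorem}

We view $\Lambda S$-modules as Gorenstein projective modules over $ES$, where $E$ is the Auslander algebra of $\Lambda$. As in Smith theory, Tate cohomology shows that the singularity category of $ES$ sees only fixed points. A similar phenomenon for the algebras of \cite{GLS} appears in \cite{GKKP}. Each fixed component then leads to a singularity category of the kind studied by Ringel and Zhang \cite{RZ} and by Lu \cite{Lu}.

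Section 2 collects the facts on singularity categories. Section 3 studies fixed vertices and shows that fixed components carry length functions. Section 4 computes the contribution of each component. The two theorems are proved in Sections 5 and 6.

Our conventions are as follows. Modules are finite-dimensional left modules, and $\otimes$ means $\otimes_k$. The simple, projective and injective $\Lambda$-modules at a vertex $i$ are $L_i$, $P_i$ and $I_i$, and arrows $i \to j$ correspond to $\Ext^1(L_i, L_j)$. We write $\nu(-)$ for the number of isomorphism classes of indecomposable modules or objects. Finite type passes to quotient algebras and to idempotent subalgebras. By \cite[Corollary 2.2]{Li1} it also passes from $\Lambda G$ to $\Lambda H$ for $H \leqslant G$, and from $\Lambda S$ to $\Lambda G$. This settles $p = 0$, so from now on $p > 0$. An algebra of finite type has no multiple arrows in its ordinary or Auslander--Reiten quiver, and its separated quiver is a disjoint union of Dynkin quivers (\cite{ARS}).

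\section{Singularity categories}

In this section a finite $p$-group $H$ acts on a finite-dimensional algebra $R$ of finite global dimension, not necessarily basic. The groups $H^1(K, k^{\times})$ and $H^2(K, k^{\times})$ vanish for every $p$-group $K$. Hence each simple $R$-module $L$ extends uniquely to $RK$, where $K \leqslant H$ is its stabilizer. By Clifford theory, the simple $RH$-modules are the induced modules $L \uparrow_K^H$, one for each $H$-orbit of simple $R$-modules.

The \textit{singularity category} $\Dsg(RH)$ is the quotient of $D^b(RH)$ by the perfect complexes. Every bounded complex induced from $R$ is perfect. Since induction and coinduction agree, $RH$ is Gorenstein and $\Ext^n_{RH}(N, RH) \cong \Ext^n_R(N, R)$. So an $RH$-module is Gorenstein projective exactly when it is projective over $R$. By Buchweitz's theorem \cite{Buchweitz}, $\Dsg(RH)$ is the stable category of these modules. In particular it is a Krull--Schmidt category.

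We write $\thick(N)$ for the thick subcategory generated by $N$. If $\Dsg(RH)$ is generated by several families of objects, with no nonzero morphisms of any degree between different families, then it is the product of the thick subcategories they generate. For a bounded complex $V$ of $kH$-modules, Tate cohomology is $\hat{H}^n(H, V) = \Hom_{\Dsg(kH)}(k, V[n])$.

\begin{lemma}\label{tate}
Let $M, N \in D^b(RH)$.
\begin{enumerate}
\item Every morphism from a perfect complex to $N$ factors through an object of $\thick(kH \otimes N)$, where $H$ acts diagonally.
\item $\Hom_{\Dsg(RH)}(M, N[n]) \cong \hat{H}^n(H, \RHom_R(M, N))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_r$ consist of the first $r$ terms of a minimal free resolution of the $kH$-module $k$, and put $W_r = \Omega^r k[r]$. There are triangles $F_r \otimes N \to N \to W_r \otimes N$. The first term lies in $\thick(kH \otimes N)$, and it is perfect because $kH \otimes N$ is induced from $R$. If $Z$ is perfect, then $\Hom(Z, W_r \otimes N) = 0$ for large $r$, for degree reasons. This proves (1).

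It follows that if $N \to N'$ has perfect cone, then $N \to W_r \otimes N$ factors through $N'$ for large $r$. Also, a morphism $M \to W_r \otimes N$ which factors through a perfect complex becomes zero when $r$ is increased. Therefore
\begin{align*}
\Hom_{\Dsg(RH)}(M, N) &= \varinjlim \Hom_{D^b(RH)}(M, W_r \otimes N)\\
&= \varinjlim \Hom_{D^b(kH)}(k, W_r \otimes \RHom_R(M, N)).
\end{align*}
The first equality, applied with $R = k$, identifies the last term with Tate cohomology in degree 0. Now shift $N$.
\end{proof}

\begin{lemma}\label{tilting}
Let $T \in D^b(RH)$ satisfy $\Hom_{D^b(R)}(T, T[n]) = 0$ for $n \neq 0$. Suppose that $B = \End_{D^b(R)}(T)^{\op}$ has finite global dimension and that $H$ acts trivially on it. Then the thick subcategory of $\Dsg(RH)$ generated by $T$ is equivalent to $\Dsg(B \otimes kH)$.
\end{lemma}

\begin{proof}
The induced complex $T' = kH \otimes T$ is perfect. By adjunction it has no self-extensions in nonzero degrees, and $\End(T')^{\op}$ is the skew group algebra $BH = B \otimes kH$. By Keller's theorem \cite{Keller}, $\RHom(T', -)$ is an equivalence from the localizing subcategory generated by $T'$ in the unbounded derived category of $RH$ to the unbounded derived category of $B \otimes kH$.

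This localizing subcategory contains $T$, the homotopy colimit of the $F_r \otimes T$. The image of $T$ is $B$ with trivial $H$-action. That module generates $D^b(B \otimes kH)$, since $H$ acts trivially on all simple modules and $B$ has finite global dimension. Thus $\thick(T)/\thick(T') \simeq \Dsg(B \otimes kH)$.

By Lemma \ref{tate}(1), a morphism from a perfect complex to an object of $\thick(T)$ factors through $\thick(T')$. Hence the functor $\thick(T)/\thick(T') \to \Dsg(RH)$ is fully faithful. Its source is idempotent complete, so its image is thick.
\end{proof}

The next lemma is known; see \cite{Lu,RZ}. We derive the form that we need. By \cite{Rickard}, a derived equivalence between $B$ and $B'$ induces one between $B \otimes C$ and $B' \otimes C$ for every algebra $C$. So $\Dsg(B \otimes kH)$ depends only on the derived equivalence class of $B$.

\begin{lemma}\label{tensor}
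Let $|H| = p$, and let $B$ be a connected algebra of finite global dimension.
\begin{enumerate}
\item If $\nu(\Dsg(B \otimes kH)) < \infty$, then $B$ is derived equivalent to $kQ$ for a Dynkin quiver $Q$. If moreover $p = 3$, then $Q$ has at most four vertices.
\item If $p = 2$ and $Q$ is Dynkin, then $\nu(\Dsg(kQ \otimes kH))$ is the number of positive roots of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $kH = k[x]/(x^p)$. Ringel and Zhang \cite{RZ} give a bijection between the indecomposable nonprojective Gorenstein projective $kQ[x]/(x^2)$-modules and the indecomposable $kQ$-modules. This proves (2).

For (1), give $x$ degree 1. Lu \cite{Lu} proves that the graded singularity category of $B \otimes kH$ is equivalent to $D^b(B \otimes kA_{p-1})$, with $A_{p-1}$ linearly oriented. Forgetting the grading preserves indecomposability, and identifies two indecomposable graded modules only if they differ by a degree shift (\cite{GG}). The periodic bimodule resolution of $k[x]/(x^p)$ shows that a degree shift by $p$ agrees with $[\pm 2]$. So $D^b(B \otimes kA_{p-1})$ has finitely many indecomposables up to suspension. The same holds for its full subcategory $D^b(B)$. By \cite{CYZ}, algebras with this property are derived equivalent to path algebras of Dynkin quivers.

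Let $p = 3$. Then the Euler form of $kQ \otimes kA_2$ is positive definite. It is $\langle a, a \rangle + \langle b, b \rangle - \langle a, b \rangle$, where $\langle -, - \rangle$ is the Euler form of $Q$. Orient $Q$ so that each vertex is a source or a sink, and let $\rho$ be the largest eigenvalue of its underlying graph. There are real unit vectors $v$ and $w$, supported on the sources and on the sinks, with $\langle v, w \rangle = -\rho$ and $\langle w, v \rangle = 0$. At $a = v + 2\rho w/3$ and $b = v + \rho w/3$ the form has value $1 - \rho^2/3$. Hence $\rho < \sqrt{3}$, so $Q$ contains neither $A_5$ nor $D_4$.
\end{proof}

\section{Fixed vertices}

For $H \leqslant G$ of order $p$, put $A_H = \End_{\Lambda}(\bigoplus_i P_i)^{\op}$, where $i$ runs over the vertices fixed by $H$. A quiver is a \textit{forest} if its underlying graph has no loops, multiple edges or cycles. The empty quiver is allowed.

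\begin{lemma}\label{forest}
If $|H| = p$ and $\Lambda H$ is of finite type, then the quiver of $A_H$ is a forest.
\end{lemma}

\begin{proof}
In $\Lambda/\rad \Lambda$ take the sum of one primitive idempotent from each free $H$-orbit, and lift it to $a \in \Lambda$. The element $b = \sum_{h \in H} h(a)$ is invariant and $b^2 - b$ is nilpotent. So $e = 1 - b^{p^N}$ is an invariant idempotent for large $N$. We have $A = e \Lambda e \cong A_H$, and $AH = e(\Lambda H)e$ is of finite type.

If $A$ had a loop, it would have an equivariant quotient $k[y]/(y^2)$. The group $H$ acts trivially on this quotient. Then $AH$ would map onto $k[x,y]/(x^p, y^2)$, which is of infinite type. So $A$ has no loops.

The algebras $A$ and $AH$ have the same simple modules. At every vertex $AH$ has a quotient $kH$, and hence a loop. For $i \neq j$ we have $\Hom_A(L_i, L_j) = 0$, and therefore
\begin{equation*}
\Ext^1_{AH}(L_i, L_j) = \Ext^1_A(L_i, L_j)^H = \Ext^1_A(L_i, L_j),
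\end{equation*}
the last space having dimension at most 1. The separated quiver of $AH$ is a forest. Contracting its edges which come from loops gives the graph of $A$, so that graph is a forest too.
\end{proof}

We will use the following rank two case of \cite[Proposition 13.1]{GLS}. For a cyclic $p$-group $H$ and a subgroup $K$,
\begin{equation}\label{ranktwo}
\begin{pmatrix} kH & kH \\ 0 & kK \end{pmatrix} \text{ is of finite type if and only if } |H| \leqslant 3.
\end{equation}
In the notation of that paper, the Cartan matrix has off-diagonal entries $-1$ and $-|H:K|$, and the symmetrizer is $(|H|, |K|)$.

\begin{lemma}\label{stabilizer}
If a $p$-subgroup $H$ fixes a vertex $i$ and $\Lambda H$ is of finite type, then $|H| \leqslant 3$.
\end{lemma}

\begin{proof}
Assume $H \neq 1$. By Lemma \ref{forest} there is no loop at $i$. Since $\Lambda \neq k$ is connected, up to duality there is an arrow $j \to i$ with $j \neq i$. Let $K$ be the stabilizer of $j$ in $H$. Keeping only the $H$-orbit of this arrow and its endpoints gives an equivariant quotient of $\Lambda/\rad^2 \Lambda$. We replace $\Lambda$ by this quotient.

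Now $P_i \uparrow_1^H \oplus P_j \uparrow_1^H$ is a progenerator for $\Lambda H$. Its endomorphism algebra is $H$-graded and triangular. The diagonal entries are twisted group algebras of $H$ and $K$, hence are $kH$ and $kK$. The off-diagonal entry $\bigoplus_{h \in H} \Hom_{\Lambda}(P_i, {}^hP_j)$ is one-dimensional in each degree. So it is free over $kH$ on an element of degree $1_H$. The two actions of $K$ on this element differ by a homomorphism $K \to k^{\times}$, which is trivial. Thus, up to taking opposites, we obtain the matrix algebra in \eqref{ranktwo}. Since $kH$ is of finite type, $H$ is cyclic, and \eqref{ranktwo} applies.
\end{proof}

A \textit{length function} on a component $\Delta$ of $\Gamma^H$ is an integer valued function $\ell$ on its vertices such that $\ell(X) = \ell(Y) + 1$ for every arrow $Y \to X$ in $\Delta$, and $\ell(X) = \ell(\tau X) + 2$ for every nonprojective $X$ in $\Delta$. A simply connected component has one. Note that $\Delta$ is finite and is a union of $\tau$-orbits. So if it has a length function, each of these orbits contains exactly one projective module.

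The following proposition is the main step. It does not require $\Lambda$ to be standard, or the action to come from a quiver automorphism. For $A_H = 0$ it says that $H$ fixes no indecomposable module, which is a case of the theorem of \cite{MP}.

\begin{proposition}\label{length}
Suppose that $\Lambda$ is of finite type, $|H| = p$, and the quiver of $A_H$ is a forest. Let $\Delta$ be a component of $\Gamma^H$.
\begin{enumerate}
\item $\Delta$ has a length function.
\item If $A_H$ is semisimple, then $\Delta$ is a single $\tau$-orbit and is Dynkin of type $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi: \tilde{\Gamma} \to \Gamma$ be the universal cover, $k(\tilde{\Gamma})$ its mesh category, and $\tilde{\Lambda}$ the full subcategory on the projective vertices. We use three results of Bongartz and Gabriel \cite[Sections 1--3]{BG}.
\begin{itemize}
\item[(a)] $\tilde{\Gamma}$ has a length function $\ell$, unique up to a constant.
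\item[(b)] The functor $y \mapsto k(\tilde{\Gamma})(-, y)|_{\tilde{\Lambda}}$ identifies $k(\tilde{\Gamma})$ with the category of indecomposable finite-dimensional $\tilde{\Lambda}$-modules, and $\tilde{\Gamma}$ with their Auslander--Reiten quiver.
\item[(c)] There is a functor $F$ from $k(\tilde{\Gamma})$ to $\Lambda$-modules which agrees with $\pi$ on objects, sends arrows to irreducible maps, and induces isomorphisms $\bigoplus_{\pi z = Z} k(\tilde{\Gamma})(y, z) \cong \Hom_{\Lambda}(\pi y, Z)$.
\end{itemize}
Choose a vertex $x$ over a vertex of $\Delta$. The action of $H$ on $\Gamma$ lifts uniquely to an action on $\tilde{\Gamma}$ fixing $x$. By unique lifting, each walk in $\Delta$ starting at $\pi x$ lifts to a walk through fixed vertices starting at $x$. The action preserves the mesh relations. So $H$ acts on $\tilde{\Lambda}$, and every fixed vertex is an equivariant $\tilde{\Lambda}$-module.

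Let $\mathcal{G}$ be the graph on the fixed projective vertices of $\tilde{\Gamma}$ in which distinct $a, b$ are joined when there is a nonzero morphism between them.

\textbf{Step 1:} \textit{$\ell$ is bounded on each component of $\mathcal{G}$.}
Let $i, j$ be fixed vertices of $\Lambda$ with $\Hom(P_i, P_j) \neq 0$. This space is one-dimensional by the hypothesis on $A_H$. By (c), for each $a$ over $P_i$ there is exactly one $b$ over $P_j$ with $k(\tilde{\Gamma})(a, b) \neq 0$. The number $d(i,j) = \ell(b) - \ell(a)$ does not depend on $a$, because deck transformations are transitive on fibres and change $\ell$ by constants. If a composite $P_i \to P_j \to P_l$ of maps between fixed projectives is nonzero, then so is the composite of their lifts. In that case $d(i,l) = d(i,j) + d(j,l)$.

Since the quiver of $A_H$ is a forest, there is a function $u$ with $d(i,j) = u(P_j) - u(P_i)$ for the maps given by its arrows. Every nonzero map between indecomposable fixed projectives is a scalar multiple of a composite of these, so the formula holds whenever $d(i,j)$ is defined. Hence $\ell - u\pi$ is constant on each component of $\mathcal{G}$. As $u$ takes finitely many values, the claim follows.

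For a fixed vertex $y$ of $\tilde{\Gamma}$, let $\sigma(y)$ be the set of vertices $a$ of $\mathcal{G}$ with $\hat{H}^{\ast}(H, y(a)) \neq 0$.

\textbf{Step 2:} \textit{Let $y, z$ be fixed vertices such that $z = y$, or $z = \tau y$, or there is an arrow $y \to z$. Then $\sigma(y)$ and $\sigma(z)$ are nonempty subsets of one component of $\mathcal{G}$.}
Let $R$ be the quotient of $\tilde{\Lambda}$ by the objects outside the supports of $y$ and $z$. It is a finite-dimensional algebra with an $H$-action. Its quiver has no oriented cycles, so its global dimension is finite.

Nonzero nonisomorphisms between indecomposable $R$-modules increase $\ell$. We claim that for indecomposable $v, w$ and $n \geqslant 1$,
\begin{equation*}
\Ext^n_R(v, w) \neq 0 \quad \text{implies} \quad \ell(v) \geqslant \ell(w) + 2n.
\end{equation*}
For $n = 1$, an indecomposable summand $t$ of the middle term of a nonsplit extension gives nonzero nonisomorphisms $w \to t \to v$. For $n > 1$, choose an indecomposable summand $v'$ of $\Omega v$ with $\Ext^{n-1}_R(v', w) \neq 0$. The projective cover of $v$ gives $\ell(v) \geqslant \ell(v') + 2$, and induction proves the claim.

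Consequently $\Ext^{\ast}_R(y, z)$ is one-dimensional in all three cases. For $z = y$ and for an arrow it is $\Hom_R(y, z) = k$. For $z = \tau y$, the almost split sequence ending at $y$ consists of $R$-modules, and $\Ext^1_R(y, z) = k$ by the Auslander--Reiten formula. By Lemma \ref{tate}, both $y$ and $z$ have endomorphism algebra $k$ in $\Dsg(RH)$, and there is a nonzero morphism from $y$ to a shift of $z$.

For each fixed object $a$ of $R$, the projective $R$-module $R_a = R(-, a)$ is an $RH$-module. These modules generate $\Dsg(RH)$. Indeed, the simple $RH$-modules belonging to free orbits are induced from $R$ and so vanish. The others are reached by induction on $\ell(a)$, since $\rad R_a$ is supported on objects of smaller length. By Lemma \ref{tate},
\begin{equation*}
\Hom_{\Dsg(RH)}(R_a, N[n]) = \hat{H}^n(H, N(a))
\end{equation*}
for every $RH$-module $N$. So $R_a$ and $R_b$ are orthogonal when $a$ and $b$ lie in different components of $\mathcal{G}$, and $\Dsg(RH)$ is a product indexed by these components. The indecomposable objects $y$ and $z$ lie in the same factor. The displayed formula now proves Step 2.

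\textbf{Step 3.}
By Step 2, there is a component $\mathcal{G}_0$ of $\mathcal{G}$ such that $\emptyset \neq \sigma(y) \subseteq \mathcal{G}_0$ for all $y$ joined to $x$ by a walk through fixed vertices. Choose $N$ such that the $N$-th power of the radical of the category of $\Lambda$-modules is zero. If $a \in \sigma(y)$, then $k(\tilde{\Gamma})(a, y) \neq 0$, so $0 \leqslant \ell(y) - \ell(a) < N$ by (c). By Step 1, $\ell$ is bounded on these vertices $y$. If $\Delta$ had no length function, $\ell$ would change along the lift of some closed walk in $\Delta$ at $\pi x$. Repeating this walk would make $\ell$ unbounded. This proves (1).

If $A_H$ is semisimple, then $\mathcal{G}$ has no edges by (c), so $\mathcal{G}_0$ is a point. Every fixed projective vertex $a$ lies in $\sigma(a)$. Hence $\Delta$ contains only one projective module, and so it is one $\tau$-orbit. All its lengths have the same parity, so it contains no arrows. Its graph is therefore a path, and $q_{\Delta}$ is the Tits form of type $A$ after changing the signs of alternate variables.
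\end{proof}

\section{Fixed components of Auslander--Reiten quivers}

In this section $\Lambda$ is of finite type. Choose a $\Lambda S$-module $M$ having every indecomposable $\Lambda$-module as a summand of its restriction; an induced module will do. Then $E = \End_{\Lambda}(M)^{\op}$ is Morita equivalent to the Auslander algebra of $\Lambda$. It has global dimension at most 2, and $S$ acts on it by conjugation. Its simple modules $L_X$ are indexed by the set $\Gamma_0$ of vertices of $\Gamma$, compatibly with the action.

\begin{lemma}\label{count}
For $H \leqslant S$ we have $\nu(\Lambda H) = |\Gamma_0/H| + \nu(\Dsg(EH))$.
\end{lemma}

\begin{proof}
The functors $\Hom_{\Lambda}(M, -)$ and $M \otimes_E -$ are inverse equivalences between $\Lambda$-modules and projective $E$-modules. Let $H$ act on them by conjugation and diagonally. The unit and counit are equivariant, so we get an equivalence between $\Lambda H$-modules and Gorenstein projective $EH$-modules. Among the indecomposable ones, $|\Gamma_0/H|$ are projective. The rest are the indecomposable objects of $\Dsg(EH)$.
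\end{proof}

Let $\vartheta X \to X$ be the minimal right almost split map, and put $\tau X = 0$ for projective $X$. The minimal projective resolution of $L_X$ is obtained by applying $\Hom_{\Lambda}(M, -)$ to $0 \to \tau X \to \vartheta X \to X$. Hence
\begin{equation}\label{ext}
\Ext^n_E(L_X, L_Y) =
\begin{cases}
k & \text{if } n = 0 \text{ and } Y = X,\\
k & \text{if } n = 1 \text{ and there is an arrow } Y \to X,\\
k & \text{if } n = 2 \text{ and } Y = \tau X,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
For a triangle $\tau X \to Y \to X$, the Yoneda product of the two classes of degree 1 is nonzero. Indeed, it is computed by lifting the irreducible map $\tau X \to Y$ to $\vartheta Y$, and this lift is a split monomorphism.

Let $H \leqslant S$ have order $p$, and let $\Delta$ be a component of $\Gamma^H$ with a length function $\ell$. Each $L_X$ with $X \in \Delta$ is an $EH$-module. Using the regrading familiar from Koszul duality, we put
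\begin{equation*}
T_X = L_X[-\ell(X)], \qquad B_{\Delta} = \End_{D^b(E)} \Big( \bigoplus_{X \in \Delta} T_X \Big)^{\op}.
\end{equation*}
By \eqref{ext}, $\Hom_{D^b(E)}(T_X, T_Y[n]) = 0$ for $n \neq 0$. The algebra $B_{\Delta}$ has a basis indexed by the vertices and edges of $\Delta$. The nonzero products of two edges correspond exactly to the triangles. The quiver of $B_{\Delta}$ is connected and has no oriented cycles, and its Euler form in the basis of projective modules is $q_{\Delta}$.

\begin{proposition}\label{component}
The thick subcategory $\mathcal{U}_{\Delta}$ of $\Dsg(EH)$ generated by the $L_X$ with $X \in \Delta$ is equivalent to $\Dsg(B_{\Delta} \otimes kH)$.
\end{proposition}

\begin{proof}
The $p$-group $H$ preserves each space $\Hom_{D^b(E)}(T_X, T_Y)$. These spaces have dimension at most 1, so $H$ acts trivially on $B_{\Delta}$. Apply Lemma \ref{tilting}.
\end{proof}

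The next statement is in the spirit of the criterion of Assem and Skowro\'nski \cite{AS} for iterated tilted algebras.

\begin{proposition}\label{dynkin}
Let $\Delta$ have a length function. Then $\Delta$ is Dynkin if and only if $B_{\Delta}$ is derived equivalent to $kQ$ for a Dynkin quiver $Q$. In this case $\Delta$ is contractible and has the same type as $Q$.
\end{proposition}

\begin{proof}
Add the vertices of $\Delta$ one at a time, in order of increasing length. Let $U' \subset U$ be the full subcomplexes before and after adding $X$, and let $B_{U'}$ and $B_U$ be the corresponding idempotent subalgebras of $B_\Delta$. If $X$ is not projective, its link in $U$ is a star with centre $\tau X$. If $X$ is projective, its link is a discrete set. So, up to homotopy, $U$ is obtained from $U'$ by adding a point and joining it by one edge to each component of the link. In particular $\Delta$ is homotopy equivalent to a graph.

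Up to taking opposite algebras, which does not affect the assertion, $B_U$ is a one-point extension $B_{U'}[N]$. The module $N$ has a basis indexed by the vertices of the link. Since triangles give nonzero products, its indecomposable summands correspond to the components of the link.

Suppose that $\Delta$ is Dynkin. Because it is simply connected, at every stage the components of the link lie in distinct components of $U'$. So the indecomposable summands of $N$ lie in distinct blocks of $B_{U'}$. By induction, $B_{U'}$ is derived equivalent to $kQ'$ for a disjoint union $Q'$ of Dynkin quivers. Each indecomposable object of $D^b(kQ')$ is moved to a projective module by a power of the Auslander--Reiten translation. Adjusting the equivalence on each block, we may assume that it sends $N$ to a projective module $N'$.

By \cite{BL}, a derived equivalence which sends a module $N$ to a module $N'$ extends to the one-point extensions by these modules. Thus $B_U$ is derived equivalent to $kQ'[N']$, which is the path algebra of a forest. Its Euler form is equivalent to a restriction of $q_{\Delta}$, so it is positive definite. Hence the forest is a union of Dynkin quivers, which completes the induction.

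Conversely, let $B_{\Delta}$ be derived equivalent to $kQ$. Then $q_{\Delta}$ is equivalent to the Tits form of $Q$, and $HH^1(B_{\Delta}) = HH^1(kQ) = 0$ by \cite{Rickard}. A 1-cocycle $c$ on $\Delta$ with values in $k$ defines a derivation of $B_{\Delta}$, which kills the vertices and multiplies each edge by its value under $c$. This derivation is inner. An element inducing it commutes with the vertex idempotents, so it is a linear combination of them. Hence $c$ is a coboundary, and $H^1(\Delta, k) = 0$. Being homotopy equivalent to a connected graph, $\Delta$ is contractible.
\end{proof}

We now show that different components do not interact.

\begin{proposition}\label{sum}
Suppose that all stabilizers in $S$ of vertices of $\Lambda$ have order at most $p$, and that all components of $\Gamma^H$ are Dynkin for every $H \leqslant S$ of order $p$. Then
\begin{equation*}
\nu(\Lambda S) = |\Gamma_0/S| + \sum_{\Delta} \nu \big( \Dsg(B_{\Delta} \otimes k[x]/(x^p)) \big),
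\end{equation*}
where $\Delta$ runs over representatives of the $S$-orbits of these components.
\end{proposition}

\begin{proof}
Let $X \in \Gamma_0$ have nontrivial stabilizer. It lies in a component with a length function, so some $\tau^r X$ is projective. Hence the stabilizer of $X$ fixes a vertex of $\Lambda$ and has order $p$. Thus each component $\Delta$ determines its subgroup $H$.

The setwise stabilizer of $\Delta$ in $S$ is also $H$. Indeed, it is a $p$-group acting on a finite simplicial complex of Euler characteristic 1, so it stabilizes a simplex. It preserves $\ell$, and the vertices of a simplex have distinct lengths. So it fixes a vertex of $\Delta$.

Let $\Delta \subseteq \Gamma^H$ and $\Delta' \subseteq \Gamma^{H'}$ be components. For $N \in \mathcal{U}_{\Delta}$ and $N' \in \mathcal{U}_{\Delta'}$, adjunction and Mackey's formula give
\begin{equation*}
\Hom_{\Dsg(ES)}(N \uparrow_H^S, N' \uparrow_{H'}^S) \cong \bigoplus_{HsH'} \Hom_{\Dsg(E(H \cap {}^sH'))}(N, {}^sN').
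\end{equation*}
A summand with $H \neq {}^sH'$ vanishes because $\Dsg(E) = 0$. A summand with $H = {}^sH'$ and $\Delta \neq s\Delta'$ vanishes by \eqref{ext} and Lemma \ref{tate}. When $\Delta = \Delta'$, only the trivial double coset remains. So induction is fully faithful on each $\mathcal{U}_{\Delta}$, and the images for different orbits are orthogonal.

Every simple $ES$-module either is induced from $E$ or lies in one of these images. Hence $\Dsg(ES)$ is their product. Lemma \ref{count} and Proposition \ref{component} now give the formula.
\end{proof}

\section{Representation types of skew group algebras}

We begin with the necessary conditions.

\begin{proposition}\label{necessary}
Let $H \leqslant S$ have order $p$, and suppose that $\Lambda H$ is of finite type. Then every component $\Delta$ of $\Gamma^H$ is Dynkin. If $p = 3$, it has at most four vertices.
\end{proposition}

\begin{proof}
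By Lemma \ref{forest} and Proposition \ref{length}, $\Delta$ has a length function. By Lemma \ref{count} and Proposition \ref{component}, $\nu(\Dsg(B_{\Delta} \otimes kH))$ is finite. Apply Lemma \ref{tensor}(1) and Proposition \ref{dynkin}.
\end{proof}

In characteristic 3 this determines the algebra near each fixed vertex.

\begin{lemma}\label{tripod}
Let $p = 3$, and suppose that $\Lambda S$ is of finite type and $\Lambda \ncong kA_2$. Then every vertex $i$ with nontrivial stabilizer $H$ in $S$ is a tripod.
\end{lemma}

\begin{proof}
By Lemma \ref{stabilizer} we have $|H| = 3$. Proposition \ref{necessary} applies to every connected $H$-equivariant quotient of $\Lambda$ other than $k$. In particular it applies to the radical square zero quotient on a connected $H$-stable set of arrows.

There is no loop at $i$, and at most three arrows start at $i$. Two fixed ones would give a quotient $kA_3$, whose six indecomposable modules form a fixed component. So the arrows starting at $i$, if there are any, are one fixed arrow or one free orbit. The corresponding quotient is $kA_2$ or $kD_4$. In both cases $L_i$ lies in a fixed component with three vertices. The same holds for the arrows ending at $i$.

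Suppose that arrows of both kinds occur, and take the radical square zero quotient on all arrows at $i$. Its Auslander--Reiten quiver is obtained by gluing those of the two hereditary quotients along their common simple modules (\cite[Chapter X]{ARS}). The two fixed components meet only in $L_i$, since Lemma \ref{forest} excludes a 2-cycle of fixed vertices. This gives a fixed component with five vertices, which is impossible. So every vertex fixed by $H$ is a source or a sink. By duality we assume that $i$ is a source.

If $i$ has a single arrow $i \to j$, then $j$ is a fixed sink with a single arrow, and $\Lambda \cong kA_2$. So $i$ has three arrows $i \to j_s$ permuted by $H$. Another arrow $l \to j_1$ and its translates would give a cycle in the separated quiver if $l$ is fixed, and a subgraph $\tilde{E}_6$ if it is not. So no other arrow ends at any $j_s$.

It remains to show that $\rad^2 P_i = 0$. Otherwise some path $i \to j_1 \to l$ is nonzero modulo $\rad^3 \Lambda$, and so are its translates. Here $l$ differs from $i$ and from all $j_s$.

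Suppose that $l$ is not fixed. If it receives arrows from two of the $j_s$, the separated quiver has six edges on a set of six vertices, and so has a cycle. If not, $\Lambda$ has a hereditary quotient of type $\tilde{E}_6$. Both are impossible.

So $l$ is fixed, and it is a sink with three arrows $j_s \to l$. By Lemma \ref{forest} the three nonzero paths from $i$ to $l$ are proportional. Thus the quotient on these five vertices is the incidence algebra of the lattice with three incomparable middle elements. Over this quotient $P_i$ is projective and injective. Its other indecomposable modules come from the two subquivers of type $D_4$, and each subquiver contributes three fixed modules joined by $\tau$. The almost split sequence from $\rad P_i$ to $P_i/\soc P_i$ joins these six modules and $P_i$ into one fixed component. This contradicts Proposition \ref{necessary}.
\end{proof}

We can now prove the first main result.

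\begin{proof}[Proof of Theorem \ref{main}]
We may assume $G = S$. If $\Lambda S$ is of finite type, then so is $\Lambda$. The conditions on stabilizers, including (1), follow from Lemma \ref{stabilizer}. The rest of (2) is Lemma \ref{tripod}, and the rest of (3) is Proposition \ref{necessary}.

Conversely, let $\Lambda$ be of finite type and assume the relevant condition. Let $H$ range over the subgroups of $S$ of order $p$.

(1): Here $A_H = 0$. By Proposition \ref{length}, a component of $\Gamma^H$ would contain a projective module. So $\Gamma^H$ is empty, and Proposition \ref{sum} gives $\nu(\Lambda S) = |\Gamma_0/S|$.

(2): For the algebra $kA_2$ with any action of $H$, the complex $\Gamma^H = \Gamma$ is a single triangle, which is Dynkin of type $A_3$. For the trivial action the skew group algebra is of finite type by \eqref{ranktwo}. So Propositions \ref{dynkin} and \ref{sum} show that $\nu(\Dsg(kA_3 \otimes k[x]/(x^3)))$ is finite. By the same two propositions, it now suffices to show that every component of every $\Gamma^H$ is Dynkin of type $A_3$.

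This is done for $kA_2$, so assume that all vertices fixed by $H$ are tripods. Then every path of positive length between fixed vertices is zero, so $A_H$ is semisimple. By Proposition \ref{length}, each component is Dynkin of type $A$ and is the $\tau$-orbit of $P_i$ for a tripod $i$.

Suppose that $i$ is a source, and let $\Lambda' = kD_4$ be the quotient on $i, j_1, j_2, j_3$. The modules $P_i$, $I_i = L_i$ and $I_{j_s}$ are the same for $\Lambda$ and $\Lambda'$. Over $\Lambda'$ the $\tau$-orbit of $P_i$ consists of three modules $P_i, N, I_i$. Both $P_i$ and $N$ have minimal injective copresentations $I^0 \to I^1$, where $I^0 = \bigoplus_s I_{j_s}$ and $I^1$ is a sum of copies of $I_i$. Their inverse translates are the cokernels of the corresponding maps from $\bigoplus_s P_{j_s}$ to a sum of copies of $P_i$. These maps have the same images over $\Lambda$ and over $\Lambda'$. So the orbit over $\Lambda$ is also $P_i, N, I_i$. The case of a sink is dual.

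(3): Propositions \ref{dynkin} and \ref{sum} and Lemma \ref{tensor}(2) give $\nu(\Lambda S) = |\Gamma_0/S| + \sum_{\Delta} r(\Delta)$. This is finite, and it is the stated formula.
\end{proof}

In characteristic 2, isolated fixed vertices with stabilizers of order 2 never destroy finite type.

\begin{corollary}\label{isolated}
Let $p = 2$. Suppose that all vertex stabilizers in $S$ have order at most $2$, and that $A_H$ is semisimple for every $H \leqslant S$ of order $2$. Then $\Lambda G$ is of finite type if and only if $\Lambda$ is.
\end{corollary}

\begin{proof}
Combine Proposition \ref{length}(2) with Theorem \ref{main}(3).
\end{proof}

\begin{example}
Let $p = 2$ and $|G| = 2$. Let $\Lambda$ be a path algebra of type $D_4$, with $G$ exchanging two leaves. Then $\Gamma^G$ is a strip of triangles with vertices $X_1, \ldots, X_6$, where $X_a$ and $X_b$ are adjacent when $1 \leqslant |a - b| \leqslant 2$. It is Dynkin of type $E_6$. Hence $\Lambda G$ has $9 + 36 = 45$ indecomposable modules.

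For a path algebra of type $E_6$ with its diagram involution, $\Gamma^G$ is the analogous strip with twelve vertices. Its form vanishes at
\begin{equation*}
(1, -1, -1, 2, 0, -2, 1, 1, -1, 0, 0, 0),
\end{equation*}
so $\Lambda G$ is of infinite type. These two representation types agree with the cases $B_3$ and $F_4$ of \cite[Proposition 13.1]{GLS}.
\end{example}

As in \cite{Li1}, we have assumed that $\Lambda$ is basic. The theorem is false without this assumption.

\begin{example}
Let $p = 2$ and $\Lambda = M_2(k[y]/(y^2))$. Let $G = \langle g \rangle$ have order 2, with $g$ acting as conjugation by $u = \left( \begin{smallmatrix} 0 & 1+y \\ 1 & 0 \end{smallmatrix} \right)$. The element $v = u^{-1}g$ of $\Lambda G$ commutes with $\Lambda$ and satisfies $v^2 = 1 + y$. So $\Lambda G \cong M_2(k[v]/(v-1)^4)$ is of finite type. However, $\Gamma^G = \Gamma$ contains a $\tau$-periodic module, so it is not simply connected.
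\end{example}

\section{Applications to transporter categories}

Let $G$ act on a connected finite poset $\mathcal{P}$ with at least two elements, and put $\Lambda = k\mathcal{P}$. The category algebra of $G \propto \mathcal{P}$ is $\Lambda G$, by a result of Xu recalled in \cite[Section 4]{Li1}. For posets of finite type the whole Sylow subgroup is a vertex stabilizer.

\begin{lemma}\label{fixedpoint}
If $\mathcal{P}$ is of finite type, then $S$ fixes an element of $\mathcal{P}$.
\end{lemma}

\begin{proof}
The incidence algebra of a crown is hereditary of type $\tilde{A}$, so no full subposet of $\mathcal{P}$ is a crown. A connected finite poset without crowns is dismantlable (\cite{DR}), and hence its order complex is contractible. This complex has Euler characteristic 1, so the $p$-group $S$ stabilizes a nonempty chain. It fixes every element of that chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transporter}]
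In both directions we may assume that $\mathcal{P}$ is of finite type. By Lemma \ref{fixedpoint}, the conditions on stabilizers in Theorem \ref{main} then say exactly that $|S| \leqslant 3$. This gives cases (1) and (3), and the final assertion follows from Corollary \ref{isolated}.

Let $|S| = 3$. The posets in (2) satisfy Theorem \ref{main}(2). Conversely, suppose that this condition holds and that $\mathcal{P}$ is not a chain of two elements. Then an element $i$ fixed by $S$ is a tripod, say a source. No path is zero in an incidence algebra, so no arrow starts at any $j_s$. Since $\mathcal{P}$ is connected, it consists of $i, j_1, j_2, j_3$.
\end{proof}

\begin{example}
Let $p = 2$, let $\mathcal{P}$ be the lattice of subsets of $\{1, 2\}$, and let $G$ be the symmetric group on $\{1, 2\}$. Of the eleven indecomposable $k\mathcal{P}$-modules, five are fixed. Four of these form a $\tau$-orbit. The fifth is projective and injective, and forms a triangle with the middle two. This complex is Dynkin of type $A_5$. So $G \propto \mathcal{P}$ has exactly $8 + 15 = 23$ indecomposable representations.
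\end{example}

\end{document}
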